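\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Balanced Growth Under Multiple Uses of Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cong, Wei, Xie and Zhang study an economy in which the same consumer data serve both production and innovation. Their main result characterizes the balanced growth paths of the planner and of the market. I give a short proof of this result. Both paths are governed by one function, the unit cost of growth, whose formula shows that it is increasing. Existence and uniqueness follow together in both economies, with no costate equation and no study of the slopes or curvatures of the equilibrium curves. The argument also shows that the planner's balanced path is optimal among all paths. It further proves, for all admissible parameters, that the market shares less data, employs fewer researchers and grows more slowly, a ranking that the original paper obtains numerically.
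\end{abstract}

\section{Introduction}

A data set that improves today's products can also be used to invent tomorrow's, while the consumer who supplies it bears a privacy cost. \citet{CWXZ}, henceforth CWXZ, build these features into a model of endogenous growth. Their main result, Propositions 1 and 2 of their paper, is that the planner's economy and the decentralized economy each have a unique interior balanced growth path (BGP), located where two explicit curves cross.\footnote{Numbers of propositions, sections and tables in CWXZ refer to the arXiv version of September 2021. Existence and uniqueness for the decentralized economy are asserted in their Appendix A.3.}

The original proof treats the two economies separately. It obtains the curves from Hamiltonian conditions and shows that they cross by computing derivatives at one end of the domain and making estimates at the other. The decentralized case also needs an auxiliary comparison curve. Uniqueness is attributed to concavity and convexity without further detail, and the two paths are then ranked by simulation.

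This paper replaces these steps with one observation. Let $z$ be spending on innovation relative to the production wage bill. Research employment, data and growth are explicit functions of $z$, and spending per unit of growth, $C(z)$, is a product of two increasing factors. The two BGPs are the roots of
\[
\underbrace{\rho\, C(z)=\frac{1}{\gamma-1}}_{\text{Planner}}
\qquad\text{and}\qquad
\underbrace{\rho\, m^{-\xi/2}C(z)+z+\eta=\frac{1}{\gamma-1}}_{\text{Market}} .
\]
Here $\rho$ is the discount rate, $\gamma$ the elasticity of substitution, $m<1$ the inverse markup, and $\eta$ and $\xi$ the data elasticities of production and innovation. Each left side increases, so each root is unique. The second left side exceeds the first, so the market's root is the smaller one.

The model belongs to the literature on data and growth that includes \citet{JT}, \citet{FV} and \citet{CXZ}. In related but different models, \citet{Liao} obtain BGPs when two research sectors share data, and \citet{LWY} find that optimal growth exceeds equilibrium growth. I know of no proof of the CWXZ propositions other than the original one.\footnote{\citet{Ichihashi} is a published comment on CWXZ. I have not seen its text, nor the journal version of CWXZ.}

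The tools come from the older theory of expanding varieties \citep{Romer,GH}. In the model without data, \citet[Chapter 3]{GH} capitalize profits at the discount rate plus the rate of innovation, and show that optimal innovation is constant and faster than the market's. Integrating by parts to simplify a problem with logarithmic utility is a standard device. So is proving uniqueness from a monotone ratio, familiar from the falling average product in the Solow model; see \citet{Kennan} for a general treatment. My contribution is the change of variable that lets one such ratio settle both CWXZ economies. The proofs rely on no result from these works.

Section \ref{sec:model} recalls the model, and Section \ref{sec:results} states the results. Section \ref{sec:num} checks them on the baseline parameters, and Section \ref{sec:conc} concludes. The Appendix contains the proofs of the two propositions.

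\section{The Model}\label{sec:model}

The environment is that of CWXZ. The parameters satisfy $\gamma>1$, $\eta,\xi\in(0,1)$ and $\rho,\kappa,\varepsilon,L,N(0)>0$. I suppress time arguments and write
\[
m=1-\frac1\gamma,\qquad \Gamma=1-m(1+\eta),\qquad\text{so that}\qquad \frac{\Gamma}{m}=\frac1{\gamma-1}-\eta .
\]
As in CWXZ, statements about the decentralized economy assume that the profit share $\Gamma$ is positive.

\subsection{Representative Consumers}

There are $L$ identical consumers, each with one unit of labor. A consumer who enjoys a CES index $c$ of $N$ varieties and shares $d$ units of data obtains
\[
U=\int_0^\infty e^{-\rho t}\Big(\ln c-\frac{\kappa d^2}{2}\Big)\,\mathrm dt .
\]
The index is the numeraire. Given the interest rate $r$, the wage $w$ and the data price $p_d$, and subject to the usual no-Ponzi restriction on assets $a$, the consumer's plan is characterized by
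\begin{equation}\label{H}
\dot a=ra+w+p_dd-c,\qquad r=\rho+\frac{\dot c}{c},\qquad \kappa d=\frac{p_d}{c},\qquad \lim_{t\to\infty}e^{-\rho t}\frac ac=0 .
\end{equation}
CWXZ also introduce a ceiling $d\le\bar d(c)$ on the data available. Their propositions concern the regime in which it is slack, and their derivations omit it. I do the same and return to it in Section \ref{sec:disc}.

\subsection{Incumbent Firms}

The monopolist of a variety turns $L_E$ workers and a data set $D$ into $L_ED^\eta$ units of output. Data are nonrival, so in a symmetric allocation every firm uses $D=Ld$. If a share $l$ of labor works in research, aggregate output is
\begin{equation}\label{Y}
Y=Lc=N^{\frac1{\gamma-1}}(1-l)L^{1+\eta}d^\eta .
\end{equation}
A firm's revenue is $Y^{1/\gamma}L_E^mD^{m\eta}$, which is concave in its inputs when $\Gamma>0$. With $q^{prod}$ the price it pays for data and $V$ its market value,
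\begin{equation}\label{F}
w(1-l)L=mY,\qquad Nq^{prod}D=m\eta Y,\qquad rV=\frac{\Gamma Y}{N}+\dot V .
\end{equation}

\subsection{Innovation Sector}

Entrants create varieties at the rate $\dot N=\varepsilon N(lL)^{1-\xi}D^\xi$, so
\begin{equation}\label{g}
g\equiv\frac{\dot N}{N}=\varepsilon L\,l^{1-\xi}d^\xi .
\end{equation}
They are competitive and pay $q^{inno}$ for data. Their first-order conditions, which suffice by concavity, are
\begin{equation}\label{I}
wlL=(1-\xi)gNV,\qquad q^{inno}D=\xi gNV .
\end{equation}

\subsection{Data Intermediary}

An intermediary resells the consumers' data to both sectors and breaks even:
\begin{equation}\label{Z}
p_d=Nq^{prod}+q^{inno}.
\end{equation}

\subsection{Equilibrium Definition}

A symmetric equilibrium is a path that satisfies (\ref{H})--(\ref{Z}) with $D=Ld$, $La=NV$ and $c>0$. It is a BGP if $l$ is constant, and the BGP is interior if $\kappa d^2>m\eta$. The proof shows that $d$ and $g$ are then constant too.

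The planner chooses measurable paths $l(t)\in[0,1)$ and $d(t)>0$, with $N(t)$ finite, to maximize $U$ subject to (\ref{Y}) and (\ref{g}). If the integral defining $U$ does not converge, it is read as the upper limit of the integrals over $[0,T]$.

\section{Data Uses and the Cost of Growth}\label{sec:results}

For $z>0$, define three strictly increasing functions:
\[
\ell(z)=\frac{(1-\xi)z}{1+(1-\xi)z},\qquad
\delta(z)=\sqrt{\frac{\eta+\xi z}{\kappa}},\qquad
G(z)=\varepsilon L\,\ell(z)^{1-\xi}\delta(z)^\xi .
\]
They will describe research employment, data and growth.

\begin{lemma}\label{lem}
The unit cost of growth $C(z)=z/G(z)$ is continuous and increases strictly from $0$ to $\infty$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Splitting $z=z^{1-\xi}z^\xi$ gives
\[
C(z)=\frac1{\varepsilon L}\Big(z+\frac1{1-\xi}\Big)^{1-\xi}\Big(\frac{\kappa z}{\xi+\eta/z}\Big)^{\xi/2}.
\]
The first bracket increases from $1/(1-\xi)$ to $\infty$, and the second from $0$ to $\infty$.
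\end{proof}

\subsection{Optimal Allocation}

The following statement contains Proposition 1 of CWXZ. It is proved in Appendix \ref{app:s}.

\begin{proposition}\label{p1}
In the region $\kappa d^2>\eta$, the equations
\begin{equation}\label{S}
g=\frac{(\gamma-1)\rho}{\xi}(\kappa d^2-\eta),\qquad
g=\varepsilon L\left[\frac{\frac{1-\xi}{\xi}(\kappa d^2-\eta)}{1+\frac{1-\xi}{\xi}(\kappa d^2-\eta)}\right]^{1-\xi}d^\xi
\end{equation}
have exactly one solution $(g_s,d_s)$. The planner has a unique optimal path, up to a null set of dates. On it, growth is $g_s$, data per capita are $d_s$, and the research share is a constant $l_s$. Explicitly, $(l_s,d_s,g_s)=(\ell(z_s),\delta(z_s),G(z_s))$, where $z_s$ is the unique positive root of
\begin{equation}\label{zs}
\rho\,C(z)=\frac1{\gamma-1}.
\end{equation}
\end{proposition}

An extra unit of $\ln N$ adds $1/(\gamma-1)$ to utility at every later date, whatever the current state. The planner therefore faces the same trade-off at all times, and (\ref{zs}) equates this flow benefit with the annuity value of its cost.

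\subsection{Decentralized Economy}

The next statement contains Proposition 2 of CWXZ, together with existence and uniqueness. It is proved in Appendix \ref{app:c}.

\begin{proposition}\label{p2}
Let $\Gamma>0$. The decentralized economy has exactly one interior BGP. Its growth rate and data per capita, $(g_c,d_c)$, form the only solution with $\kappa d^2>m\eta$ of
\begin{equation}\label{M}
g=\rho\,\frac{\kappa d^2-m\eta}{\xi\Gamma-(\kappa d^2-m\eta)},\qquad
g=\varepsilon L\left[\frac{\frac{1-\xi}{\xi}\frac{\kappa d^2-m\eta}{m}}{1+\frac{1-\xi}{\xi}\frac{\kappa d^2-m\eta}{m}}\right]^{1-\xi}d^\xi ,
\end{equation}
and $\kappa d_c^2-m\eta\in(0,\xi\Gamma)$. Explicitly, $(l_c,d_c,g_c)=(\ell(z_c),\sqrt m\,\delta(z_c),m^{\xi/2}G(z_c))$, where $z_c$ is the unique positive root of
\begin{equation}\label{zc}
\rho\,m^{-\xi/2}C(z)+z+\eta=\frac1{\gamma-1}.
\end{equation}
\end{proposition}

Three wedges separate (\ref{zc}) from (\ref{zs}). The factor $m^{-\xi/2}>1$ appears because the markup depresses the supply of data. The term $z$ reflects the erosion of an incumbent's market share by later entrants. The term $\eta$ reflects the incumbent's data bill, which reduces its profit. All three act in the same direction.

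\begin{corollary}\label{cor}
Whenever $\Gamma>0$,
\[
l_c<l_s,\qquad d_c<\sqrt m\,d_s<d_s,\qquad g_c<m^{\xi/2}g_s<g_s .
\]
\end{corollary}

\begin{proof}
By (\ref{zs}) and (\ref{zc}), $C(z_c)<C(z_s)$, so $z_c<z_s$. Apply the increasing functions $\ell$, $\delta$ and $G$.
\end{proof}

\subsection{Further Discussion}\label{sec:disc}

\emph{Data used only in innovation.} Lemma \ref{lem} and Appendix \ref{app:s} hold word for word when $\eta=0$. This gives Proposition 4 of CWXZ, for which they use a separate second-derivative calculation.

\emph{Curvature.} One cannot prove uniqueness simply by saying that the first curve in (\ref{S}) is convex and the second concave. When $\eta=0$, the second curve is asymptotic to a positive multiple of $d^{2-\xi}$ as $d\to0$, so it is not concave. The failure is a strict inequality at three positive values of $d$, and it therefore persists for small $\eta>0$. Lemma \ref{lem} needs no information about curvature.

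\emph{The data ceiling.} A path from Proposition \ref{p1} or \ref{p2} that respects the ceiling remains an optimum or an equilibrium when the ceiling is imposed, since choice sets only shrink. Suppose that $\bar d$ is continuous and nondecreasing. Consumption never falls when $(l,d)$ is constant, so it is enough to check the ceiling at date $0$. Conversely, suppose that a constant $(l,d)$ is optimal under the ceiling and leaves it slack at date $0$. Nearby constant choices are then feasible, so $(l,d)$ is a local maximum of the strictly concave function $\Phi$ of Appendix \ref{app:s}, and it equals $(l_s,d_s)$. I make no claim about transitions along which the ceiling binds.

\section{Numerical Analysis}\label{sec:num}

The baseline of CWXZ is $\eta=0.1$, $\xi=0.5$, $\kappa=0.2$, $\gamma=4$, $\rho=0.03$ and $\varepsilon=L=1$. Table \ref{tab} lists the roots of (\ref{zs}) and (\ref{zc}) and the implied allocations, which agree with their Table 2 to the digits shown. The proofs do not use these numbers.

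\begin{table}[ht]
\centering
\caption{The Two Roots at the Baseline Parameters}\label{tab}
\medskip
\begin{tabular}{lcccc}
\toprule
Model & $z$ & $g$ & $d$ & $l$\\
\midrule
Social planner & 32.40 & 2.916 & 9.028 & 0.942\\
Decentralized economy & 0.2114 & 0.290 & 0.878 & 0.096\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

In the CWXZ economy, each unit of growth becomes more expensive as spending on innovation rises. This fact yields the existence and uniqueness of both balanced growth paths. It also shows that underuse of data, underemployment in research and slow growth hold at every parameter value for which incumbents earn a profit.

\appendix
\numberwithin{equation}{section}
\section{Proofs}

\subsection{The Planner's BGP: Proof of Proposition \ref{p1}}\label{app:s}

Put $\beta=1/(\rho(\gamma-1))$. By Lemma \ref{lem}, equation (\ref{zs}), which says $z=\beta G(z)$, has a unique root $z_s>0$. The substitution $d=\delta(z)$ maps $z>0$ bijectively onto the region $\kappa d^2>\eta$, $d>0$. It turns (\ref{S}) into $g=z/\beta$ and $g=G(z)$. This proves the first assertion.

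For optimality, define on $[0,1)\times(0,\infty)$
\[
\Phi(l,d)=\ln(1-l)+\eta\ln d-\frac{\kappa d^2}{2}+\beta\varepsilon L\,l^{1-\xi}d^\xi .
\]
The first three terms form a strictly concave function and the last is concave. At $(l_s,d_s)=(\ell(z_s),\delta(z_s))$ the last term equals $\beta G(z_s)=z_s$, so
\[
l_s\Phi_l=-\frac{l_s}{1-l_s}+(1-\xi)z_s=0,\qquad
d_s\Phi_d=\eta-\kappa d_s^2+\xi z_s=0 .
\]
Hence $(l_s,d_s)$ is the unique maximizer of $\Phi$.

On any path let $n(t)=\ln(N(t)/N(0))=\int_0^tg$. By (\ref{Y}), $\ln c=K+\rho\beta n+\ln(1-l)+\eta\ln d$, where the constant $K$ does not depend on the path. Integrating the term $\rho\beta n$ by parts gives
\[
\int_0^Te^{-\rho t}\Big(\ln c-\frac{\kappa d^2}2\Big)\mathrm dt
=\int_0^Te^{-\rho t}\big[K+\Phi(l,d)\big]\mathrm dt-\beta e^{-\rho T}n(T).
\]
The subtracted term is nonnegative on every path, and it tends to zero when $(l,d)$ is constant. Thus $U\le[K+\Phi(l_s,d_s)]/\rho$, with equality exactly when $(l,d)=(l_s,d_s)$ at almost every date. \qed

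\subsection{The Decentralized BGP: Proof of Proposition \ref{p2}}\label{app:c}

By Lemma \ref{lem}, the left side of (\ref{zc}) increases continuously and strictly from $\eta$ to $\infty$. Since $\Gamma>0$ means $\eta<1/(\gamma-1)$, there is a unique root $z_c>0$. When
\begin{equation}\label{param}
(l,d,g)=\big(\ell(z),\ \sqrt m\,\delta(z),\ m^{\xi/2}G(z)\big),
\end{equation}
equation (\ref{zc}) reads
\begin{equation}\label{arb}
(\rho+g)\,\frac{mz}{g}=\Gamma .
\end{equation}
The substitution $d=\sqrt m\,\delta(z)$, that is, $\kappa d^2-m\eta=\xi mz$, turns the second equation of (\ref{M}) into $g=m^{\xi/2}G(z)$ and the first into (\ref{arb}). So (\ref{M}) has exactly the stated solution. Also, (\ref{arb}) gives $0<\xi mz_c<\xi\Gamma$, which is the stated bound. It remains to match this solution with the BGPs.

\emph{Every interior BGP is this solution.} Set $z=gNV/(mY)$. Divide the labor condition in (\ref{I}) by that in (\ref{F}). Then add the two data bills, using (\ref{Z}) and the supply condition $\kappa d=p_d/c$. The results are
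\begin{equation}\label{shares}
\frac l{1-l}=(1-\xi)z,\qquad \kappa d^2=\frac{p_dD}{Y}=m(\eta+\xi z).
\end{equation}
The first shows that $z$ is constant and the second that it is positive. With (\ref{g}), they give (\ref{param}). Hence $NV/Y=mz/g$ is constant, and the Euler equation yields
\begin{equation}\label{disc}
r-\frac{\dot V}{V}=\rho+\frac{\dot Y}{Y}-\frac{\dot V}{V}=\rho+g .
\end{equation}
The last equation of (\ref{F}) becomes $(\rho+g)NV/Y=\Gamma$, which is (\ref{arb}). Therefore $z=z_c$.

\emph{This solution is a BGP.} Take (\ref{param}) at $z=z_c$, and let (\ref{Y}) and (\ref{g}) determine $N$, $Y$ and $c$. The remaining variables are forced: $D=Ld$, $V=mzY/(gN)$, $a=NV/L$ and $r=\rho+\dot Y/Y$. The first two equations of (\ref{F}) fix $w$ and $q^{prod}$, the second equation of (\ref{I}) fixes $q^{inno}$, and (\ref{Z}) fixes $p_d$. Read backwards, (\ref{shares}) gives the entrants' labor condition and the data supply condition, while (\ref{arb}) and (\ref{disc}) give the last equation of (\ref{F}). Total payments for labor and data are $L(w+p_dd)=(1-\Gamma)Y+gNV$, so
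\[
L\dot a=gNV+N\dot V=gNV+rNV-\Gamma Y=L(ra+w+p_dd-c),
\]
which is the budget constraint. Finally, $a/c=mz/g$ is constant, so the transversality condition holds. \qed

\end{document}
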